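\documentclass[aip,amsmath]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\\}
\newcommand{\pf}[1]{\par\smallskip\noindent{\it #1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{On the Classification of Theta Function Solutions for the ILW Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real, regular theta function solutions of the ILW equation are determined for every genus $g$ and every depth. They correspond one-to-one to sets of $2g+1$ real numbers, the Riemann surface being the double of a half-plane with collinear slits. The period matrix is not assumed in advance to come from a curve. The mean value, $g$ wave numbers and $g$ amplitudes can be prescribed freely, and every real finite-gap solution of the KdV equation is a shallow-water limit of these solutions.
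\end{abstract}

\maketitle

\section{Introduction}

Long internal waves in a stratified fluid of finite depth are modelled by the intermediate long-wave (ILW) equation~\cite{J77,KKD78}
\begin{equation}
u_t+2uu_x+G[u]_{xx}=0,\qquad
G[u](x)=\lambda\ {\rm p.v.}\!\int_{-\infty}^{\infty}\frac{u(x')\,{\rm sgn}(x'-x)}{\exp(\pi\lambda|x'-x|)-1}\,dx'.
\label{ILW}
\end{equation}
We write $\delta=1/\lambda>0$ for the depth. The limits $\delta\to\infty$ and $\delta\to0$ lead to the Benjamin--Ono and KdV equations.

The elliptic solutions of (\ref{ILW}) are classical~\cite{AFSS82,P92}, and Nakamura and Matsuno~\cite{NM80} treated one- and two-phase theta series by Hirota's method. Higher genus presents two obstacles. The Riemann surface must satisfy $g$ transcendental equations, and the theta function must have no zero in a strip of width $2\delta$. Tutiya~\cite{T17} obtained genus-two solutions near the Benjamin--Ono limit, and posed higher genus and the KdV regime as open problems. For the Benjamin--Ono equation, Dobrokhotov and Krichever~\cite{DK91} obtained multi-phase solutions with $2g+1$ parameters from degenerate curves. To our recollection, Krichever's survey~\cite{K91} also discusses the ILW equation as a reduction of finite-gap KP theory. We could not consult its full text, and we claim no priority for the formal reduction in arbitrary genus.

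This paper proves the following for every $g\ge1$.
\begin{enumerate}
\item For every $\delta>0$, any real numbers $s_0<\dots<s_{2g}$ give a real, regular solution of genus $g$, with no equation left to solve (Theorem 7).
\item There are no other solutions of this form, whatever the period matrix (Theorem 9). This is the main theorem.
\item The mean value, the wave numbers and $g$ amplitudes are global coordinates on the family (Theorem 10).
\item Every real finite-gap solution of the KdV equation is a limit of these solutions as $\delta\to0$ (Theorem 11).
\end{enumerate}
The first and the last statements answer the two problems just mentioned.

Two ideas are used. The transcendental equations say that a certain Abelian integral has no periods, so we take this integral as a coordinate and build the surface from its image. For the converse, Krichever's characterization of Jacobians~\cite{K06} supplies a curve, and a positivity property of the Lax equation forces the same integral to be univalent on half of it. This positivity reflects the self-adjointness of the Lax operator, which Perry and Wu~\cite{PW26} use for decaying data. Reality conditions for the KP equation itself were classified by Dubrovin and Natanzon~\cite{DN89}.

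Section II defines the class of solutions, and Section III collects the linear equations we need. The four theorems are proved in Sections IV--VII. Section VIII discusses what remains open.

\section{Suitable bilinear form}

Let $B$ be a complex symmetric $g\times g$ matrix with $\re B>0$. Put
\begin{equation}
\theta(z)=\sum_{n\in\Z^g}\exp\Big(-\frac12\,n\cdot Bn+i\,n\cdot z\Big),\qquad \theta_A(z)=\theta(z+A).
\label{theta}
\end{equation}
The function $\theta$ is even and $2\pi$-periodic in each variable, and
\begin{equation}
\theta(z+iBe_j)=e^{B_{jj}/2-iz_j}\,\theta(z).
\label{quasi}
\end{equation}
Let $\mathcal L=2\pi\Z^g+iB\Z^g$ and $J=\C^g/\mathcal L$, and let $\Theta\subset J$ be the zero divisor of $\theta$. We recall that $\Theta$ is reduced and is preserved by no nonzero translation of $J$. It is irreducible unless $J$ is a product of principally polarized abelian varieties. For a Jacobian it is irreducible.

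Given $k,\nu\in\R^g$ and $c\in\R$, we write
\[
\partial=k\cdot\nabla,\qquad Y=\partial\log\theta,\qquad f^\pm(z)=f(z\pm i\delta k),
\]
and consider
\begin{equation}
U=c-i(Y^+-Y^-),\qquad u(x,t)=U(kx-\nu t+\phi),\quad\phi\in\R^g.
\label{sol}
\end{equation}
The mean over $\R^g/2\pi\Z^g$ is denoted by $\langle\,\cdot\,\rangle$. Hirota's derivatives along $k$ and $-\nu$ are denoted by $D_x$ and $D_t$, so that $D_xf\cdot f'=(\partial f)f'-f\,\partial f'$.

\head{Definition 1}
The data $(B,k,\nu,c)$ form a {\it wave of genus $g$} if
\begin{itemize}
\item[(a)] $\theta$ has no zero in $\mathcal T=\{\phi+iyk:\ \phi\in\R^g,\ -\delta\le y\le\delta\}$;
\item[(b)] $U$ is real on $\R^g$ and is not constant along any direction;
\item[(c)] $u$ solves (\ref{ILW}) for every $\phi\in\R^g$.
\end{itemize}
Two waves are {\it equivalent} if they have the same $c$, and a map $z\mapsto Nz+z_0$ with $N\in GL(g,\Z)$, $z_0\in\pi\Z^g$ carries $\theta,k,\nu$ of one to those of the other.
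\medskip

Condition (a) is the usual analyticity condition, and the second half of (b) says that no phase is redundant. Equivalent waves give the same solutions. Theta series with real period matrix and real exponentials, as in Ref.~\onlinecite{T17}, are brought to the form (\ref{theta}) by Poisson summation, which changes $U$ only by a constant.

\head{Lemma 2}
Under condition (a), we have $\langle U\rangle=c$ and
\begin{equation}
u_t+2uu_x+G[u]_{xx}=-\partial\mathcal R,\qquad
\mathcal R=\frac{\big(iD_t+D_x^2+i(2c+\delta^{-1})D_x\big)\theta^+\cdot\theta^-}{\theta^+\theta^-}.
\label{bil}
\end{equation}
\pf{Proof.}
The function $Y$ is periodic and holomorphic near $\mathcal T$, so its Fourier series converges on $\mathcal T$ with all derivatives. The constant term cancels in $Y^+-Y^-$. The operator $G$ satisfies $\|G[f]\|_\infty\le{\rm const}\,\|f_x\|_\infty$, and it multiplies $e^{i\xi x}$ by $i(\coth\delta\xi-1/(\delta\xi))$. Applying it term by term gives
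\begin{equation}
G[u]_x=-\partial(Y^++Y^-)-i\delta^{-1}(Y^+-Y^-).
\label{Gu}
\end{equation}
Now (\ref{bil}) follows from
\[
\frac{D_x\theta^+\cdot\theta^-}{\theta^+\theta^-}=Y^+-Y^-,\quad
\frac{D_x^2\theta^+\cdot\theta^-}{\theta^+\theta^-}=\partial(Y^++Y^-)+(Y^+-Y^-)^2,\quad
u_t=-i\,\partial\,\frac{D_t\theta^+\cdot\theta^-}{\theta^+\theta^-}.
\]
\done

\section{Auxiliary Lax system}

In this section $k\ne0$ and $\nu$ may be complex. If $\Theta$ is irreducible, then $\partial\theta$ is generically nonzero on $\Theta$, since otherwise $\Theta$ would be invariant under translations along $k$. In that case the polar divisor of $Y$ is exactly $\Theta$.

We call $(A,\rho)\in(\C^g\setminus\mathcal L)\times\C$ a {\it flex pair} if, for some constant $C$,
\begin{equation}
(iD_t+D_x^2+2i\rho D_x+C)\,\theta_A\cdot\theta=0\quad\text{on }\C^g.
\label{flex}
\end{equation}
Equivalently, $\psi=e^{i(\rho x-(\rho^2+C)t)}\theta_A/\theta$ solves $i\psi_t+\psi_{xx}+2(\partial Y)\psi=0$.

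Let $X$ be a compact Riemann surface of genus $g$ with canonical cycles $a_j,b_j$. Normalize the holomorphic differentials $\omega=(\omega_1,\dots,\omega_g)$ so that their $a$-period matrix is $2\pi$ times the identity, and let $iB$ be their $b$-period matrix. Fix a point $P_0$ with a local parameter $1/\zeta$. Define $k,\nu$ by the expansion of the Abel map at $P_0$:
\begin{equation}
\A(P)=\int_{P_0}^P\omega=\frac{ik}{\zeta}+\frac{i\nu}{2\zeta^2}+O(\zeta^{-3}).
\label{abel}
\end{equation}
Let $p$ and $q$ be the Abelian integrals with zero $a$-periods whose only singularities are
\[
p=\zeta+p_1\zeta^{-1}+O(\zeta^{-2}),\qquad q=\zeta^2+O(\zeta^{-1}).
\]
By the bilinear relations, their $b$-periods are $k$ and $\nu$. The integrals $\A,p,q$ are always continued along the same path. We quote two results of Krichever.

\head{Proposition 3 {\rm (Refs.~\onlinecite{K77,BBEIM94})}}
For $P\neq P_0$, the function $\psi=e^{i(p(P)x-q(P)t)}\theta_{\A(P)}/\theta$ solves $i\psi_t+\psi_{xx}+2(\partial Y+p_1)\psi=0$. In particular, $(\A(P),p(P))$ is a flex pair.

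\head{Theorem 4 {\rm (Refs.~\onlinecite{K06,KS08})}}
Let $B$, $k\neq0$ and $\nu$ be arbitrary. If $\Theta$ is irreducible and one flex pair exists, then $B,k,\nu$ arise as above from some $X$, $a_j$, $b_j$, $P_0$ and $\zeta$.
\medskip

This is Theorem 1.1 of Ref.~\onlinecite{K06} with $y=it$, in the form proved in its Section 3, where $J$ is identified with the Jacobian of the smooth spectral curve. That the two translations become the first two KP flows is stated in Theorem 1.1(B) of Ref.~\onlinecite{KS08}. Theorem 4 is used only in Section V.

The next lemma locates all flex pairs. Its identity is a limit of Fay's trisecant formula~\cite{F73}.

\head{Lemma 5}
Let $B,k,\nu$ arise from $(X,P_0,\zeta)$, and let $(A,\rho)$ be a flex pair. Then $A=\A(Q)$ and $\rho=p(Q)$ for a point $Q\ne P_0$ and a suitable path. Moreover,
\begin{equation}
(-iD_x+p(P)-\rho)\,\theta_{\A(P)}\cdot\theta_A=\mu(P)\,\theta_{\A(P)+A}\,\theta .
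\label{fay}
\end{equation}
Here $\mu$ is a multivalued meromorphic function on $X$, with multiplier $1$ along $a_j$ and $e^{iA_j}$ along $b_j$. Its divisor is $Q-P_0$, and $\mu=p+O(1)$ at $P_0$.
\pf{Proof.}
On $\Theta$, equation (\ref{flex}) reads
\[
2\theta_x\,(\partial+i\rho)\theta_A=(\theta_{xx}-i\theta_t)\,\theta_A .
\]
By Proposition 3 the same holds for $(\A(P),p(P))$. Hence the left side of (\ref{fay}) vanishes on $\Theta$. Its quotient by $\theta$ is entire and, by (\ref{quasi}), has the same quasi-periodicity as $\theta_{\A(P)+A}$. It is therefore a multiple of that function, and this defines $\mu(P)$.

The function $\mu$ is holomorphic away from $P_0$. Its expansion at $P_0$ and its multipliers follow from (\ref{fay}), (\ref{quasi}) and the periods of $p$. The residue theorem for $d\log\mu$ shows that $\mu$ has exactly one zero $Q$. At $P=Q$, equation (\ref{fay}) becomes
\[
Y(z+\A(Q))-Y(z+A)=-i\,(p(Q)-\rho).
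\]
Comparing poles gives $\A(Q)-A\in\mathcal L$. If we choose the path so that $\A(Q)=A$, then $p(Q)=\rho$.
\done

By Lemma 2, the flex pair relevant to the ILW equation is
\begin{equation}
(A,\rho)=\Big(2i\delta k,\ c+\frac1{2\delta}\Big).
\label{red}
\end{equation}
When (\ref{red}) is a flex pair, we denote its point $Q$ by $P_*$. Put $f=\theta_{\A(P)}/\theta$, divide (\ref{fay}) by $\theta\theta_A$, and replace $z$ by $z-i\delta k$. This gives the Lax equation of Kodama, Satsuma and Ablowitz~\cite{KSA81} in the form
\begin{equation}
\Big(-i\partial+p-\frac1{2\delta}-U\Big)f^-=\mu f^+ .
\label{lax}
\end{equation}
The $b_j$-multiplier of $\mu$ is now $e^{-2\delta k_j}$. Hence
\begin{equation}
E=-2\delta\,\mu\,e^{2\delta p}
\label{E}
\end{equation}
is a single-valued holomorphic function on $X\setminus\{P_0\}$. Its only zero is a simple zero at $P_*$.

\section{Theta function solutions for ILW of arbitrary genus}

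\head{Definition 6}
Put $h=\pi/(2\delta)$. Let $\Pi$ be the half-plane $\im w>-h$, and let $\ell$ be its boundary line. For real numbers $s_0<\dots<s_{2g}$, put
\[
S_0=(-\infty,s_0],\qquad S_j=[s_{2j-1},s_{2j}]\quad(1\le j\le g),\qquad S=\bigcup_{j=0}^gS_j,\qquad\Omega=\Pi\setminus S .
\]
The domain $\Omega$ is conformally the interior of a compact surface with $g+1$ boundary circles. Let $X$ be its Schottky double, which has genus $g$, and let $\sigma$ be the reflection of $X$.

The cycle $b_j$ consists of the two sides of $S_j$, oriented with $\Omega$ on the left. The remaining boundary circle $b_0$ consists of $\ell$, the two sides of $S_0$, and two points at infinity. The cycle $a_j$ runs from $b_0$ to $b_j$ in $\Omega$ and returns along the mirror image. The $a_j$ are taken disjoint.

The Schwarz--Christoffel map
\begin{equation}
w=\Phi(\zeta)=\zeta+\frac1{2\delta}\log(1-2\delta\zeta)
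\label{Phi}
\end{equation}
sends $\im\zeta>0$ onto $\Pi\setminus(-\infty,0]$, which agrees with $\Omega$ outside a bounded set. So $\zeta$ gives local parameters on $X$ at both points at infinity. We let $P_0$ be the point $\zeta=\infty$. We let $P_*$ be the point $\zeta=1/(2\delta)$, which is the left end of the channel between $\ell$ and $S_0$.

These data define $B,k,\nu,p$ as in Section III. Finally, we put $c=p(P_*)-1/(2\delta)$, where $p$ is continued along $\ell$.
\medskip

Let $m_j$ and $m$ be the harmonic measures of $S_j$ and $\ell$ in $\Omega$, and let $\partial_n$ be the outward normal derivative.

\head{Theorem 7 {\rm (Existence)}}
For every $\delta>0$, $g\ge1$ and $S$, the data of Definition 6 form a wave of genus $g$. Moreover,
\begin{equation}
B_{jl}=\pi\iint_\Omega\nabla m_j\cdot\nabla m_l,\qquad k_j=-h\oint_{b_j}\partial_nm\,|dw|>0 .
\label{Bk}
\end{equation}
\pf{Proof.}
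Let $m_j^*$ be a conjugate harmonic function of $m_j$. The differential $\pi\,d(m_j+im_j^*)$ is imaginary along the boundary, so it extends holomorphically to $X$. Its $a_l$-period is $2\pi$ for $l=j$ and $0$ otherwise. It is therefore $\omega_j$, and
\[
B_{jl}=\pi\oint_{b_l}\partial_nm_j\,|dw| .
\]
Green's formula gives the first part of (\ref{Bk}). Since $\A$ is imaginary on $b_0$, the vectors $k$ and $\nu$ are real.

Next consider the harmonic function
\begin{equation}
M=\im w+hm .
\label{M}
\end{equation}
It vanishes on $S$ and $\ell$ and is bounded near $P_*$, and $M-\im\zeta$ is bounded near $P_0$. By reflection, $dM$ is the imaginary part of a meromorphic differential on $X$. This differential has zero $a$-periods, and its only singularity is that of $d\zeta$ at $P_0$. Hence $M=\im p$, and $c$ is real. The maximum principle gives $M>0$ in $\Omega$, so by Hopf's lemma $dp$ has no zero on the boundary. Since $\im w$ has zero flux through $b_j$, we obtain the second part of (\ref{Bk}).

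We now integrate $\omega_j$ from $P_0$ to $P_*$ along $\ell$, that is, against the boundary orientation. Green's formula for $m_j$ and $m$ gives
\begin{equation}
\A_j(P_*)=-i\pi\int_\ell\partial_nm_j\,|dw|=-i\pi\oint_{b_j}\partial_nm\,|dw|=2i\delta k_j .
\label{collinear}
\end{equation}
The jumps of $m$ at $P_0$ and $P_*$ contribute nothing, because at distance $r$ from them in a local parameter we have $m_j=O(r)$ and $\nabla m=O(1/r)$. Equation (\ref{collinear}) is the collinearity of periods sought in Ref.~\onlinecite{T17}. By Proposition 3 it makes (\ref{red}) a flex pair, so $\mathcal R$ is constant.

Condition (a) is supplied by the following lemma. Its case $y=0$ is classical (Ref.~\onlinecite{F73}, Chapter VI), and the proof extends the usual argument with half-differentials.

\head{Lemma 8}
The vector $\alpha=\delta B^{-1}k$ satisfies $0<\alpha_j<1/2$ for all $j$, and $\theta$ has no zero in $\mathcal T$.
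\pf{Proof of Lemma 8.}
The bounded harmonic function $m+2\sum_l\alpha_lm_l$ equals $0$ on $S_0$, $1$ on $\ell$, and $2\alpha_j$ on $S_j$. Its flux through $b_j$ is $-k_j/h+2(B\alpha)_j/\pi=0$. If its supremum or infimum were attained on some $b_j$ with $j\ge1$, Hopf's lemma would make that flux nonzero. Hence $0<2\alpha_j<1$.

Let $\xi$ map $\Omega$ conformally onto a bounded domain with analytic boundary. Take frames $\sqrt{d\xi}$ on $\Omega$ and $\sqrt{d\bar\xi}$ on its mirror image, and glue them along the boundary by the rule $\sqrt{d\xi}\sqrt{d\bar\xi}=|d\xi|$. This defines a square root $\Delta$ of the canonical bundle of $X$.

For $\beta,\gamma\in\R^g$, let $L_{\beta,\gamma}$ be the flat line bundle with multipliers $e^{2\pi i\gamma_j}$ along $a_j$ and $e^{-i\beta_j}$ along $b_j$. By Riemann's theorem there is a half-period
\[
z_\Delta=\pi\varepsilon'+\tfrac i2B\varepsilon,\qquad\varepsilon,\varepsilon'\in\{0,1\}^g,
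\]
such that $\theta(z_\Delta+\beta+iB\gamma)=0$ exactly when $\Delta\otimes L_{\beta,\gamma}$ has a nonzero holomorphic section.

Write a section as $F\sqrt{d\xi}$ on $\Omega$ and as $\bar H\sqrt{d\bar\xi}$ on the mirror image. Then $F$ and $H$ are holomorphic up to the boundary, and they have mutually inverse multipliers along each $b_j$. The gluing condition is
\[
F\,d\xi=e^{\pm2\pi i\gamma_j}\,\bar H\,|d\xi|\quad\text{on }b_j,\qquad 0\le j\le g,
\]
where $\gamma_0=0$ and the sign is the same for all $j$. Since $FH$ is single-valued, Cauchy's theorem gives
\[
0=\sum_{j=0}^g\oint_{b_j}FH\,d\xi=\sum_{j=0}^ge^{\pm2\pi i\gamma_j}\oint_{b_j}|H|^2\,|d\xi| .
\]
Suppose that all $\gamma_j$ lie in $[0,1/2)$, or that all lie in $(-1/2,0]$. Then the coefficients lie in an open half-plane bounded by a line through $0$, so $H=0$ and $F=0$. For these $\gamma$ and all $\beta$, therefore, $\theta(z_\Delta+\beta+iB\gamma)\ne0$.

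Taking $\gamma=0$ shows that $\theta$ has no zero on $\R^g+\frac i2B\varepsilon$. If $\varepsilon\neq0$, this set contains an odd half-period, where $\theta$ vanishes. So $\varepsilon=0$. Taking $\gamma=y\alpha/\delta$ with $|y|\le\delta$ now proves the lemma.
\done

We return to Theorem 7. Condition (a) is Lemma 8, and (c) follows from Lemma 2. The function $U$ is real because $B,k,c$ are real. Since $2i\delta k=\A(P_*)\notin\mathcal L$, the polar divisor of $U$ consists of two distinct translates of $\Theta$. It is not invariant along any direction, which gives (b).
\done

For later use we note that
\begin{equation}
E=e^{2\delta w}\quad\text{in }\Omega .
\label{Ew}
\end{equation}
Indeed, $e^{2\delta w}$ is real on the boundary, so it extends to $X\setminus\{P_0\}$. Near $P_0$ and $P_*$ it equals $(1-2\delta\zeta)e^{2\delta\zeta}$. Its quotient by $E$ is thus holomorphic on $X$ and equals $1$ at $P_0$.

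\section{Classification of the solutions}

\head{Theorem 9 {\rm (Completeness)}}
Let $\delta>0$ and $g\ge1$. Every wave of genus $g$ is equivalent to the wave of Theorem 7 for exactly one set $S$.
\pf{Proof.}
Let $(B,k,\nu,c)$ be a wave. Since $U$ is real, (b) also excludes complex directions along which $U$ is constant. In particular $k\ne0$ and $2i\delta k\notin\mathcal L$. By Lemma 2 and analytic continuation, $\partial\mathcal R=0$ on $\C^g$.

\pf{Step 1. The divisor $\Theta$ is irreducible.}
Suppose not. In suitable linear coordinates $z=(z_1,z_2)$, the function $\theta$ is then the product of a theta function of $z_1$, a theta function of $z_2$, and the exponential of a quadratic polynomial. So $U=U_1(z_1)+U_2(z_2)$, where $U_1$ and $U_2$ are nonconstant abelian functions.

By (\ref{Gu}), the linear terms of the ILW equation are sums of a function of $z_1$ and a function of $z_2$. Hence so is $\partial(U_1U_2)$. Now $U_1$ has a pole. Like every pole of a logarithmic derivative along $k$, it is simple and generically transversal to $k$. There $\partial(U_1U_2)$ has a double pole whose leading coefficient is a nonzero multiple of $U_2(z_2)$. This forces $U_2$ to be constant, a contradiction.

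\pf{Step 2. The curve.}
By (\ref{quasi}), $\mathcal R$ is a meromorphic function on $J$. Its polar divisor is invariant along $k$ and is contained in two translates of $\Theta$, so it is empty. Thus $\mathcal R$ is constant, and (\ref{red}) is a flex pair.

Theorem 4 and Lemma 5 now provide $X,P_0,P_*,p,\mu,E$. The periods of $p$ are $0$ and $k_j$, which are real. So $M=\im p$ is single-valued and harmonic on $X\setminus\{P_0\}$. Put $X_+=\{M>0\}$.

\pf{Step 3. The reflection.}
As $\theta$ is even and has no zero on $\R^g$, its logarithm is periodic there. Write $\log\theta=\sum l_ne^{in\cdot z}$. Then
\[
U=c-2\sum_n(n\cdot k)\sinh(\delta\,n\cdot k)\,l_n\,e^{in\cdot z}.
\]
Hence $l_{-n}=\bar l_n$ whenever $n\cdot k\neq0$, and $Y$ is real on $\R^g$.

It follows that $\overline{\theta(\bar z)}/\theta(z)$ is constant along $k$. By Step 1 it has neither zeros nor poles, so it is the exponential of a polynomial of degree at most two. It is also even and periodic, hence constant. Since $\langle\theta\rangle=1$, the constant is $1$. Thus $\theta$ is real on $\R^g$, and complex conjugation preserves its zero set and therefore $\mathcal L$.

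Conjugating (\ref{flex}) and exchanging the two factors shows that $(-\bar A,\bar\rho)$ is a flex pair whenever $(A,\rho)$ is. By Proposition 3 and Lemma 5, the map $z\mapsto-\bar z$ preserves the embedded curve $\A(X)\subset J$. It induces an antiholomorphic involution $\sigma$ of $X$ which fixes $P_0$ and $P_*$ and satisfies $p\circ\sigma=\bar p$. Consequently,
\begin{equation}
M\circ\sigma=-M,\qquad E\circ\sigma=\bar E,\qquad\sigma_*a_j=-a_j .
\label{sigma}
\end{equation}
The second relation holds because $\overline{E\circ\sigma}/E$ is holomorphic on $X$ and equals $1$ at $P_0$. The third holds because $a_j$ corresponds to the real period $2\pi e_j$.

\pf{Step 4. Positivity.}
By (a), the function $f=\theta_{\A(P)}/\theta$ is holomorphic near $\mathcal T$. Its Fourier series gives $\langle f^+\overline{f^-}\rangle=\langle|f|^2\rangle>0$. Multiply (\ref{lax}) by $\overline{f^-}$ and take the mean. Since $-i\partial-U$ is symmetric, we obtain
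\begin{equation}
\langle|f|^2\rangle\,\im\mu=\langle|f^-|^2\rangle\,\im p .
\label{herglotz}
\end{equation}
So $\im\mu>0$ on $X_+$, while $\mu$ and $E$ are real where $M=0$. On $X_+$ we define
\begin{equation}
w=p+\frac1{2\delta}\log(-2\delta\mu),\qquad-\pi<\arg(-\mu)<0 .
\label{w}
\end{equation}
This function is single-valued, because it is determined by $e^{2\delta w}=E$ and $M-h<\im w<M$. It takes values in $\Pi$.

\pf{Step 5. The function $w$ is injective.}
Let $P\in X_+$ tend to a boundary point. If this point is $P_0$ or $P_*$, then $w\to\infty$. At any other boundary point, $M=0$ and $\mu$ is real and nonzero, so $\im w$ tends to $0$ or $-h$. Hence $w$ is proper over each of the domains
\[
\Pi_1=\{\im w>0\},\qquad\Pi_2=\{-h<\im w<0\},
\]
and it has a constant degree over each.

Outside any neighborhood of $P_0$, the function $\re w=(2\delta)^{-1}\log|E|$ is bounded above. Near $P_0$, the set $X_+$ is the region $\{|p|>R,\ \im p>0\}$, on which
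\begin{equation}
w=\Phi(p)+O(1/p),\qquad dw/dp=1+O(1/p).
\label{wasy}
\end{equation}
Any two points of this region can be joined within it by a path of length at most a fixed multiple of their distance. So $w$ is injective there when $R$ is large. It takes values with arbitrarily large real part in both $\Pi_1$ and $\Pi_2$. Both degrees are therefore $1$.

Since $w$ is an open map and $\Pi_1\cup\Pi_2$ is dense in $\Pi$, it follows that $w$ is injective on $X_+$. Its image is $\Pi\setminus S$ for a closed set $S\subset\R$, which is the set of real boundary values of $w$:
\begin{equation}
S=\Big\{\frac1{2\delta}\log E(P):\ M(P)=0,\ E(P)>0\Big\}.
\label{S}
\end{equation}
Near $P_0$ we have $E\sim-2\delta p\,e^{2\delta p}$. Hence $S$ is bounded above and contains a half-line.

\pf{Step 6. The surface $X$ is the double of $X_+$.}
Let $Q$ be a point with $M(Q)=0$ and $dp(Q)\ne0$. Let $r$ be the reflection defined near $Q$ by $p\circ r=\bar p$. As $E$ is real where $M=0$, we have $E\circ r=\bar E$. By (\ref{sigma}), the map $\sigma\circ r$ preserves $M$ and $E$, so it preserves $w$ on $X_+$. By Step 5 it is the identity there, and hence $\sigma(Q)=Q$.

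Such points $Q$ are dense in $\{M=0\}$. So the fixed set of $\sigma$ is exactly $\{M=0\}\cup\{P_0\}$, and $X$ is the Schottky double of the plane domain $\Pi\setminus S$. Since $X$ has genus $g$, this domain has $g+1$ boundary components, none of which is a point. Therefore $S$ consists of a half-line and $g$ compact intervals.

\pf{Step 7. Identification of the data.}
By (\ref{wasy}), the point $P_0$ is that of Definition 6, and the two choices of $\zeta$ differ by $O(1/\zeta)$. This difference affects neither (\ref{abel}) nor the normalization of $p$. The zero $P_*$ of $E$ is also the point of Definition 6.

The $a$-cycles of Definition 6 are a basis of the lattice of homology classes reversed by $\sigma$. By (\ref{sigma}), the given $a$-cycles span a primitive sublattice of the same rank, so they are also a basis. After a transformation in $GL(g,\Z)$, the two sets of $a$-cycles coincide. Then so do $\omega$, $k$, $\nu$ and $p$. So does $c$, since the condition $\A(P_*)=2i\delta k$ fixes the path to $P_*$ up to homology.

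The two matrices $B$ differ by $2\pi iN$ with $N$ integral and symmetric. This only translates $\theta$ by $\pi(N_{11},\dots,N_{gg})$. Hence the two waves are equivalent.

Finally, an equivalence carries flex pairs to flex pairs. By Lemma 5 it identifies the curves together with $P_0$, $p$ and $E$. By (\ref{Ew}) and (\ref{S}), the set $S$ is unique.
\done

\section{Wave numbers and amplitudes}

For the gaps $\Gamma_j=(s_{2j-2},s_{2j-1})$, $1\le j\le g$, we define the amplitudes
\[
I_j=\int_{\Gamma_j}m(s)\,ds>0 .
\]
The next theorem is an analogue of the Marchenko--Ostrovskii parametrization of Hill spectra~\cite{MO75}. The variational argument is the one used in Whitham theory~\cite{K88}. Formula (\ref{parseval}) has a Benjamin--Ono counterpart due to G\'erard and Kappeler~\cite{GK21}.

\head{Theorem 10}
The map $(s_0,\dots,s_{2g})\mapsto(c,k,I)$ is a diffeomorphism onto $\R\times(0,\infty)^g\times(0,\infty)^g$. Moreover,
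\begin{equation}
\langle(U-c)^2\rangle=2\sum_{j=1}^g(k_j+k_{j+1}+\dots+k_g)\,I_j .
\label{parseval}
\end{equation}
\medskip

In particular, every genus contains solutions with any prescribed spatial period, and solutions with $g$ rationally independent wave numbers. In both cases the variance can be any positive number.

\pf{Proof.}
The parameters $\sqrt{w-s_l}$ at the ends of the slits, and $\zeta$ near $P_0$ and $P_*$, make the surfaces $X$ an analytic family. So the map is smooth. We show that it is locally invertible and proper. It is then a covering of a simply connected space by a connected one, hence a diffeomorphism.

Let a dot denote the derivative along a variation of the $s_l$, taken at fixed $E=e^{2\delta w}$. Suppose that $\dot c=0$, $\dot k=0$ and $\dot I=0$. The periods of $p$ do not vary, so $\dot p$ is a single-valued meromorphic function on $X$. It vanishes at $P_0$ by the normalization of $p$, and at $P_*$ because $\dot c=0$.

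Near $s_l$ we have $p=p(s_l)+d_l\sqrt{w-s_l}+\cdots$, where $d_l\ne0$ because $dp$ has no boundary zero. Hence
\begin{equation}
\dot p=-\frac{d_l\,\dot s_l}{2\sqrt{w-s_l}}+O(1),
\label{pdot}
\end{equation}
and $\dot p$ has no other poles. The differential $dw=dE/(2\delta E)$ vanishes at each $s_l$. It has a simple pole at $P_*$ and a double pole at $P_0$. So the only possible singularity of $\dot p\,dw$ is a simple pole at $P_0$, and the residue theorem shows that $\dot p\,dw$ is holomorphic.

The gap $\Gamma_j$ and its mirror image form a cycle homologous to $a_j-a_{j-1}$, where $a_0=0$. By (\ref{M}), the integral of $p\,dw$ over this cycle is $2ihI_j$. Hence all $a$-periods of $\dot p\,dw$ vanish. Thus $\dot p=0$, and (\ref{pdot}) gives $\dot s_l=0$ for all $l$. This proves local invertibility.

Properness follows from the bounds
\begin{equation}
|S_j|\le k_j\le h\,{\rm cap}(S_j),\qquad\frac{|\Gamma_j|-2h}4\le I_j\le|\Gamma_j| .
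\label{bounds}
\end{equation}
Here ${\rm cap}(S_j)$ is the Dirichlet integral of the harmonic measure of $S_j$ in $\Pi\setminus S_j$. For fixed $h$ it depends only on the length $|S_j|$, and it tends to $0$ with that length.

The first bound holds because $M>0$ gives $h|\partial_nm|\ge1$ on the lower side of $S_j$. The second holds because removing the other slits increases $m$. For the third, let $s\in\Gamma_j$ be at distance more than $h$ from $S$. The open square of side $2h$ centered at $s$ lies in $\Omega$ and has one side on $\ell$, so $m(s)\ge1/4$. The fourth follows from $m\le1$.

Now let $(c,k,I)$ range over a compact set. By (\ref{bounds}), all the lengths stay in a compact subset of $(0,\infty)$. Translating $S$ by $a$ adds $a$ to $p$ and to $c$, so $c-s_0$ is a continuous function of the lengths. Hence $s_0$ is also bounded, and the map is proper.

It remains to prove (\ref{parseval}). Put $V=\langle(U-c)^2\rangle$ and $p_*=p(P_*)$. Near $P_0$ we have $f=1+O(1/p)$ in a neighborhood of $\mathcal T$, so $\langle\log f^+\rangle=\langle\log f^-\rangle$. Then (\ref{lax}) gives
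\[
\log\mu=\big\langle\log\big(p-p_*-(U-c)-i\partial\log f^-\big)\big\rangle=\log(p-p_*)-\frac V{2p^2}+O(p^{-3}).
\]
By (\ref{E}) and (\ref{Ew}), the coefficient of $1/p$ in the real Laurent series of $p^2\,dw/dp$ is $(p_*^2+V)/(2\delta)$.

Apply Cauchy's theorem to $p^2dw$ in the simply connected domain $\Pi\setminus(-\infty,s_{2g}]$, and take imaginary parts. The sets $S$ and $\ell$ contribute nothing. Small half-circles around $P_0$ and $P_*$ contribute $h(p_*^2+V)$ and $-hp_*^2$ in the limit. On the lower side of $\Gamma_j$, the value of $p$ exceeds that on the upper side by $k_j+\dots+k_g$. So the two sides together contribute $-2h(k_j+\dots+k_g)I_j$. The total is zero, which is (\ref{parseval}).
\done

\section{The KdV limit}

Let $\Sigma=[\Lambda_0,\Lambda_1]\cup\dots\cup[\Lambda_{2g},\infty)$ with $\Lambda_0<\dots<\Lambda_{2g}$, and let $X_0$ be the curve $y^2=\prod_l(\Lambda-\Lambda_l)$. Take $P_0=\infty$, $\zeta=\sqrt\Lambda$, and $a$-cycles which are sums of cycles over the gaps. By the Its--Matveev formula~\cite{IM75,BBEIM94}, the real finite-gap solutions of
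\begin{equation}
v_\tau-6vv_x+v_{xxx}=0
\label{kdv}
\end{equation}
with spectrum $\Sigma$ are $v=v_0(k_0x-\nu_0\tau+\phi)$, $\phi\in\R^g$. Here $k_0$ and $v_0=-2\partial Y-2p_1$ are formed from $X_0$ as in Section III. The vector $\nu_0$ is determined by (\ref{kdv}), since $v_0$ is not constant along any direction.

\head{Theorem 11}
Let $u_\delta$ be the solution of Theorem 7 with $S=-\delta\Sigma$ and phase $\phi$. As $\delta\to0$,
\[
-\delta^{-1}u_\delta(x,3\tau/\delta)\longrightarrow v_0(k_0x-\nu_0\tau+\phi)
\]
locally uniformly with all derivatives. Here $X_0$ carries the limit of the cycles of Definition 6.
\pf{Proof.}
Put $\Lambda=-w/\delta$ and fix $R>\max|\Lambda_l|$. For small $\delta$, the double of the part $|\Lambda|<9R$ of $\Omega$ is the part $|\Lambda|<9R$ of $X_0$. The double of the part $|\Lambda|>R$ has the coordinate $\zeta$ and contains the disc $2\sqrt R<|\zeta|\le\infty$. So $X$ is obtained by gluing two fixed pieces through
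\[
\Lambda=-\Phi(\zeta)/\delta=\zeta^2+\tfrac43\delta\zeta^3+\cdots .
\]
This map is holomorphic in $\delta$ near $0$. We thus have a holomorphic family of compact surfaces with fiber $X_0$ at $\delta=0$.

Normalized differentials vary holomorphically in such a family. Hence $B$, $k$, $\nu$, and the function $p-\zeta$ on the disc, are holomorphic at $\delta=0$. On $X_0$ the Abel map is odd in $\zeta$, so $\nu$ vanishes at $\delta=0$ and $3\nu/\delta$ has a limit. Also
\[
c=(p-\zeta)\big|_{\zeta=1/(2\delta)}=2\delta p_1+O(\delta^2).
\]
The limit of $B$ is real, so its theta function is positive on $\R^g$ by Poisson summation. Therefore $-U/\delta\to v_0$ uniformly in a complex neighborhood of $\R^g$.

The rescaled solution satisfies $v_\tau-6vv_x+(3/\delta)G[v]_{xx}=0$. The symbol of $(3/\delta)G$ is bounded by $|\xi|$ and tends to $i\xi$. So the limit solves (\ref{kdv}) for every $\phi$, and $3\nu/\delta\to\nu_0$.
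\done

\section{Further discussion}

Theorems 7 and 9 solve a problem of Schottky type for the ILW equation. Up to equivalence, a matrix $B$ occurs in a real, regular wave exactly when $B/\pi$ is the capacitance matrix (\ref{Bk}) of $g$ intervals that are collinear with a grounded half-line and parallel to a grounded line. This condition is invariant under dilations, so the same matrices occur at every depth.

The classification concerns solutions of the form (\ref{sol}). It does not assert that every quasi-periodic solution of the ILW equation has this form. Sets $S$ with infinitely many gaps should give almost periodic solutions, but a proof needs estimates uniform in $g$. The intermediate nonlinear Schr\"odinger equation, also proposed in Ref.~\onlinecite{T17}, is not treated here.

\end{document}
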